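\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\us}{\underline{s}}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

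\begin{document}
\title[The multilevel type error for an arbitrary L\'evy process]{Exact order and limit laws of the multilevel type error for SDEs driven by an arbitrary L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error between the Euler schemes with steps $1/n$ and $1/nm$ of a stochastic differential equation driven by a L\'evy process $Y$. The case $m=\infty$ is the usual Euler error. For pure jump drivers, the limit theorems of Jacod and of Ben Alaya, Kebaier and Ngo cover five special cases. We remove all assumptions on $Y$. We attach to $Y$ a second L\'evy process $S$, whose L\'evy measure is the multiplicative square of that of $Y$, and we show that the characteristics of $Y$ and $S$ give the exact order of the error. For a non-degenerate coefficient, the error normalized by $u_n$ converges in law if and only if $u_nY_{1/n}$ and $u_nS_{1/n}$ do, and we identify the limit. New regimes appear: limits carried by the jumps of $Y$ with stable marks, and errors of order $e^{-\xi\sqrt n}$ with $\xi$ Rayleigh distributed.
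\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be an $\R^d$-valued L\'evy process with characteristics $(b,c,F)$. This means that $\E e^{\ii\la z,Y_t\ra}=e^{t\psi(z)}$, where
\[
\psi(z)=\ii\la b,z\ra-\tfrac12\la z,cz\ra+\int\big(e^{\ii\la z,x\ra}-1-\ii\la z,x\ra\1_{\{|x|\le1\}}\big)F(dx).
\]
Given $f:\R^q\to\R^{q\times d}$, we consider on $[0,1]$ the following equation and its Euler scheme:
\begin{equation}\label{sde}
X_t=x_0+\int_0^tf(X_{s-})\,dY_s,\qquad X^n_t=x_0+\int_0^tf(X^n_{\us})\,dY_s,\qquad \us=\frac{\lceil ns\rceil-1}{n}.
\end{equation}
For $m\in\{2,3,\dots,\infty\}$, with the convention $X^{n\infty}=X$, the multilevel type error is
\[
U^{n,m}_t=X^n_{[nt]/n}-X^{nm}_{[nt]/n}.
\]
It is sampled on the coarse grid, as in \cite{J} and \cite[Section 4]{BKN}. The problem is to find its order of magnitude and its limit law.

For $m=\infty$, Jacod and Protter \cite{JP} obtained the rate $\sqrt n$ and the limit when $c\ne0$. For $c=0$, Jacod \cite{J} gave rates when $F(|x|>\beta)\le C\beta^{-\alpha}$, and limit theorems in five cases. In one of them $Y$ has finite variation and the drift dominates. In the other four, the tails of $F$ are asymptotic to those of a stable measure. In \cite[Remark 1.3]{J} he notes that logarithmic factors could be added, but that it seems difficult to express the rate directly through the tails of $F$. His results were extended to It\^o semimartingales by Wang \cite{W}, and recently to McKean--Vlasov equations with symmetric stable noise by Wang and Ye \cite{WY}. The underlying iterated integral was studied for locally stable processes in \cite{DJT,HP}. Hirokane \cite{H} allows general drivers but additive noise, so that the error comes from the drift alone.

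Finite values of $m$ arise in the multilevel Monte Carlo method of Giles \cite{G}. Limit theorems are due to Ben Alaya and Kebaier \cite{BK} for diffusions and to Dereich and Li \cite{DL} for jump-adapted schemes with $c\ne0$. The work closest to ours is that of Ben Alaya, Kebaier and Ngo \cite{BKN}. They take $d=q=1$, $c=0$, $f\in\mathcal C^3$ and $m$ fixed, and find the limit in the five cases of \cite{J}, which they label (C1)--(C5).

In this paper $Y$ is arbitrary and $m$ may depend on $n$. We introduce a L\'evy process $S$, the \emph{square} of $Y$, and an explicit function $\Lambda$ of $(b,c,F)$. Under a non-degeneracy condition, which for $d=q=1$ holds as soon as $ff'(x_0)\ne0$, we prove the following.
\begin{itemize}
\item Unless $Y$ is compound Poisson, $\Lambda(1/\sup_t|U_t^{n,m}|)$ is exactly of order $n$. This settles the question raised in \cite[Remark 1.3]{J}, and it tells for which $Y$ the error has a deterministic order of magnitude.
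\item The normalized error $u_nU^{n,m}$ converges in law, jointly with $Y$, if and only if $u_nY_{1/n}$ and $u_nS_{1/n}$ converge in law. One formula gives all the limits.
\end{itemize}
The upper bounds and the limit formula need no non-degeneracy. To our knowledge these results are new for $m=\infty$ too. We also obtain a limit law for drivers such as the gamma process, for which no linear normalization works.

The reduction to an iterated integral and the use of marks attached to the jumps come from \cite{KP,JP,J}, and the discrete uniform marks from \cite{BKN}. The lower bound uses an exit time inequality of the kind found in Pruitt \cite{P} and Schilling \cite{Sch}. The main new step is to compute the characteristic function of one step of the iterated integral by applying the generator of $Y$ twice. This replaces the case by case truncations of \cite{J,BKN}.

Section \ref{sec:2} defines $S$ and $\Lambda$ and collects the basic estimates. Section \ref{sec:3} contains the main results, and Section \ref{sec:4} the error analysis behind them. Appendix \ref{app:A} treats the rest terms, Appendix \ref{app:B} proves the estimates on the L\'evy measure, and Appendix \ref{app:C} states the tools taken from the literature.

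\section{General settings and notations}\label{sec:2}

Throughout the paper we assume:
\begin{equation}\label{Hf}\tag{\textbf{H}$_f$}
f\in\mathcal C^1,\quad f'\text{ is locally Lipschitz},\quad\text{and $X$ does not explode on }[0,1].
\end{equation}
We are given $u_n\to\infty$ and $m_n\in\{2,\dots,\infty\}$. We write $U^n=U^{n,m_n}$, $X^{nm}=X^{nm_n}$ and $\vartheta_n=1-1/m_n$. Our theorems also hold along any subsequence of the integers $n$, with the same proofs.

Vectors and matrices carry the Euclidean norm, and $x\otimes y=xy^\top$. For a process $H$ we put $\|H\|=\sup_{t\le1}|H_t|$ and $\ol H_t=H_{[nt]/n}$, and we write $\ol Y^n$ for $\ol Y$. The symbol $\Rightarrow$ denotes convergence in law, for the Skorokhod topology in the case of processes. Other limits of random quantities are in probability. Given events $E_n$, a sequence is tight, or tends to $0$, \emph{on $E_n$} if this holds after multiplication by $\1_{E_n}$. We write $\oo$ for any quantity $a_{n,\delta}$ such that
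\[
\lim_{\delta\to0}\limsup_{n\to\infty}|a_{n,\delta}|=0,
\]
and $\oo_\P$ for the same notion in probability. The constant $C$ does not depend on $n$ or $\delta$.

Let $f'(x)[h]$ be the derivative of $f$ in the direction $h$. Put
\[
G(x,y)=f(x+f(x)y)-f(x),\qquad R(x,y)=G(x,y)-f'(x)[f(x)y].
\]
Let $g(x):\R^{d\times d}\to\R^q$ be the linear map with $g(x)(y\otimes y')=(f'(x)[f(x)y])y'$. Non-degeneracy is expressed by the open set and the event
\[
\cO=\{x:\ g(x)\text{ is injective}\},\qquad \Omega_0=\{X_t\in\cO\text{ for some }t<1\}.
\]
For $d=q=1$ we have $g=ff'$ and $\cO=\{ff'\neq0\}$. Since $G(x,y)y'=g(x)(y\otimes y')+R(x,y)y'$, every compact $K\subset\cO$ has a constant $c_K>0$ such that
\begin{equation}\label{cK}
|g(x)v|\ge2c_K|v|,\qquad |G(x,y)y'|\ge c_K|y||y'|\qquad(x\in K,\ |y|\le c_K).
\end{equation}

As in \cite[Proposition 2.4]{J}, the analysis is done under the assumption
\begin{equation}\label{A}\tag{\textbf A}
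f\text{ has compact support, and }|\Delta Y|\le p\text{ for some }p\ge1.
\end{equation}
Then $G$ is bounded, $G$ and $R$ are Lipschitz in $y$ uniformly in $x$, and $|R(x,y)|\le C|y|^2$. Moreover $\|X^n-X\|+\|X^{nm}-X\|\to0$ by \cite[Theorem 3.1]{JP}. To reduce to \eqref{A}, we cut $f$ off outside the ball of radius $p$ and delete the jumps of $Y$ larger than $p$. On
\[
\Omega_p=\{\|X\|<p-1,\ \|\Delta Y\|\le p\}
\]
this does not change $X$, and it changes the schemes only with vanishing probability. It changes $\psi$ by a bounded function and does not affect the process $S$ below. Finally, $\P(\Omega_p)\to1$.

\subsection{Some estimates on the L\'evy measure}

For $\delta\in(0,1]$ let $Y^\delta$ be $Y$ without its jumps larger than $\delta$, and let $\psi^\delta$ be its exponent. Put
\[
b(\delta)=b-\int_{\delta<|x|\le1}xF(dx),\qquad a_\delta=\int_{|x|\le\delta}x\otimes x\,F(dx).
\]
When $\int_{|x|\le1}|x|F(dx)<\infty$, the drift of $Y$ is $\gamma=b(0+)$. The generator of $Y^\delta$ at the origin is
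\[
\cA^\delta\varphi=\la b(\delta),\nabla\varphi(0)\ra+\tfrac12\tr(c\nabla^2\varphi(0))+\int_{|x|\le\delta}\big(\varphi(x)-\varphi(0)-\la x,\nabla\varphi(0)\ra\big)F(dx).
\]
For $v\in\R^{d\times d}$ define $\Phi^\delta(v)=\cA^\delta_x\cA^\delta_y\,e^{\ii x^\top vy}=\cA^\delta_y\,\psi^\delta(vy)$. A direct computation gives
\begin{multline}\label{Phi}
\Phi^\delta(v)=\ii\,b(\delta)^\top v\,b(\delta)-\tfrac12\tr\big(v^\top cvc+v^\top cva_\delta+v^\top a_\delta vc\big)\\
+\iint_{|x|,|y|\le\delta}\big(e^{\ii x^\top vy}-1-\ii x^\top vy\big)F(dx)F(dy).
\end{multline}
Thus $\Phi^\delta$ is a L\'evy exponent on $\R^{d\times d}$. We write $\Phi=\Phi^1$, and note that $|\re\Phi^\delta|\le|\re\Phi|$. The \emph{square of $Y$} is a L\'evy process $S$ with exponent $\Phi$. For $d=1$, each cumulant of $S_1$ is the square of the corresponding cumulant of $Y^1_1$.

We have $\cA^1\varphi=\cA^\delta\varphi+\int_{\delta<|x|\le1}(\varphi(x)-\varphi(0))F(dx)$, and $\psi-\psi^\delta$ is bounded. Hence, for fixed $\delta$ and uniformly in $v$,
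\begin{equation}\label{split}
\Phi^\delta(v)=\Phi(v)-\int_{\delta<|x|\le1}\big(\psi(vx)+\psi(v^\top x)\big)F(dx)+O(1).
\end{equation}
The function that determines the rate is
\[
\boxed{\Lambda(u)=\sup_{|z|\le u}|\psi(z)|+\sup_{|v|\le u}|\Phi(v)|.}
\]
It is continuous and nondecreasing, with $\Lambda(0)=0$ and $\Lambda(2u)\le4\Lambda(u)$. It is bounded if and only if $Y$ is compound Poisson (possibly zero). By \eqref{pruitt} below, for $u\ge1$ and with double integrals over $\{|x|,|y|\le1\}$,
\begin{multline}\label{explicit}
1+\Lambda(u)\asymp1+u^2|c|+u|b(1/u)|+\iint\big(u^2|x|^2|y|^2\wedge1\big)F(dx)F(dy)\\
+u\Big|b\otimes b-\iint_{u|x||y|>1}x\otimes y\,F(dx)F(dy)\Big|.
\end{multline}

The process $(u_nY_{t/n})_{t\ge0}$ has characteristics $b_n=u_nb(1/u_n)/n$, $c_n=u_n^2c/n$ and $F_n=F(\cdot/u_n)/n$. We put $\beta_n=|b_n|+F_n(|y|>1)$ and $\psi_n^\delta(z)=\psi^\delta(u_nz)/n$. The next two lemmas are proved in Appendix \ref{app:B}. They only require
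\begin{equation}\label{B}\tag{\textbf B}
\Lambda(u_n)=O(n).
\end{equation}

\begin{lemma}\label{lem:basic}
Under \eqref{B} we have $\beta_n+|c_n|+\int(|y|^2\wedge1)F_n(dy)\le C$, and
\[
\lim_{A\to\infty}\limsup_nF_n(|y|>A)=0,\qquad |c|\,(\beta_n+u_n/n)\to0.
\]
In particular $u_nY_{1/n}$ is tight, and uniformly in $r\le1/n$,
\begin{equation}\label{mom}
\beta_n\,n\E|Y^\delta_r|^2=\oo,\qquad n\E|Y^\delta_r|^4=\oo.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:fourier}
Under \eqref{B}, uniformly in $r\le1/n$ and in $(z,v)$ in bounded sets:
\begin{enumerate}[(a)]
\item $\E\,\psi^\delta(z+u_nv^\top Y^\delta_r)=\psi^\delta(z)+r\Phi^\delta(u_nv)+\oo$;
\item $n^{-1}\E|\psi^\delta(z+u_nv^\top Y^\delta_r)|^2=\oo$;
\item for each $A\ge1$, $\ n\int_{|y|\le\delta u_n}\E\big(A^{-2}|Y^\delta_r|^2|y|^2\wedge1\big)F_n(dy)\le C\Lambda(u_n/A)/n+\oo$;
\item if $\psi_L$ is the exponent of a limit point of $u_nY_{1/n}$, then
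\[
\int_{|x|\le1}\big(|\psi_L(vx)|^2+|\re\psi_L(vx)|\big)F(dx)\le C.
\]
\end{enumerate}
\end{lemma}

\subsection{Semimartingale decomposition}

Assume \eqref{B}. As soon as $\delta u_n\ge1$, we can write
\begin{equation}\label{dec}
u_nY^\delta_t=nb_nt+M_t+N_t.
\end{equation}
Here $N$ is the sum of the jumps of $u_nY^\delta$ larger than $1$, and $M$ is a L\'evy martingale with $\E|M_t|^2\le Cnt$. Truncating at a higher level controls what happens during one time step.

\begin{lemma}\label{lem:step}
Assume \eqref{B}. Let $T$ be a stopping time and $H$ a predictable process, for a filtration in which $Y$ is a L\'evy process. For $A\ge1$ and $a,h>0$,
\[
\P\Big(\sup_{t\le1/n}\Big|u_n\int_T^{T+t}H\,dY\Big|>a\Big)\le\P\Big(\sup_{(T,T+1/n]}|H|>h\Big)+F_n(|y|>A)+\frac{CA^2h^2}{a^2}.
\]
The same holds for $Y^\delta$, when $\delta u_n\ge 1$.
\end{lemma}
\begin{proof}
Replace $H$ by $H\1_{\{|H|\le h\}}$ and delete the jumps of $u_nY$ larger than $A$. The first two terms pay for this. Over a time $1/n$, what remains of $u_nY$ has drift at most $A\beta_n$ and variance at most $CA^2$. Doob's inequality gives the third term.
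\end{proof}

In particular, the supremum on the left is tight if $\sup|H|$ is tight, and it tends to $0$ if $\sup|H|$ does.

\section{Main results}\label{sec:3}

We begin with the order of the error. The sequence $(m_n)$ is arbitrary.

\begin{theorem}\label{thm:order}
Let $Y$ be any L\'evy process.
\begin{enumerate}[(a)]
\item If $\Lambda(u_n)/n\to0$, then $u_n\|U^n\|\to0$. The sequence $(u_nU^n)$ is tight if
\begin{equation}\label{T}
\lim_{\ep\to0}\limsup_n\Lambda(\ep u_n)/n=0.
\end{equation}
\item If $\P(\Omega_0)>0$, the converses of both statements in (a) hold.
\item If $\Lambda(u_n)/n\to\infty$, then $\P(\Omega_0,\ u_n\|U^n\|\le a)\to0$ for every $a>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Condition \eqref{T} is the equicontinuity at $0$ of the exponents of $u_nY_{1/n}$ and $u_nS_{1/n}$. It is therefore equivalent to the tightness of these two sequences. Apply Theorem \ref{thm:limit}(a) along subsequences. If $\Lambda(u_n)/n\to0$, all the limits vanish.

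(b) By right-continuity, $\Omega_0$ is a countable union of events $\{X_s\in\cB\}$, where $s<1$ and $\cB$ is an open ball with closure in $\cO$. With the notation of Proposition \ref{prop:lower}, such an event equals $\{\tau>s\}$. Suppose that $u_n\|U^n\|\to0$ while $\Lambda(u_n)\ge\mu n$ along a subsequence, for some $\mu>0$. Decreasing $u_n$, we may assume that $\Lambda(u_n)=\mu n$. Proposition \ref{prop:lower} with $E_n=\Omega$ gives $\tau=s$ a.s.\ for all $s$ and $\cB$, so $\P(\Omega_0)=0$. This proves the first converse. If $u_nU^n$ is tight, we apply it to $\ep_nu_n$ for all sequences $\ep_n\to0$ with $\ep_nu_n\to\infty$, and \eqref{T} follows.

(c) Let $E_n=\{u_n\|U^n\|\le a\}$. For $\mu>0$ choose $u'_n$ with $\Lambda(u_n')=\mu n$. Since $\Lambda(2u)\le4\Lambda(u)$, we have $u_n'/u_n\to0$. So $u_n'\|U^n\|\to0$ on $E_n$, and Proposition \ref{prop:lower} gives $\limsup_n\P(E_n,\tau>s+\ep)\le16/(\mu\ep)$. Let $\mu\to\infty$ and then $\ep\to0$.
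\end{proof}

We say that $\xi_n$ is \emph{of order one} if $\lim_{a\to\infty}\liminf_n\P(1/a\le\xi_n\le a)=1$.

\begin{corollary}\label{cor:sharp}
Suppose that $\P(\Omega_0)=1$ and that $Y$ is not compound Poisson. Then $n^{-1}\Lambda(1/\|U^n\|)$ is of order one. There is a deterministic sequence $u_n$ such that $u_n\|U^n\|$ is of order one if and only if
\begin{equation}\label{PI}
\limsup_{u\to\infty}\Lambda(\ep u)/\Lambda(u)<1\quad\text{for some }\ep>0.
\end{equation}
In that case one can take any solution of $\Lambda(u_n)=n$.
\end{corollary}
\begin{proof}
For the first claim, apply Theorem \ref{thm:order}(a) and (c) with $\Lambda(u_n)=\mu_nn$, where $\mu_n$ tends arbitrarily slowly to $0$ or to $\infty$. Suppose that \eqref{PI} holds and $\Lambda(u_n)=n$. Iterating \eqref{PI} gives \eqref{T}, and also $\Lambda(A_nu_n)/n\to\infty$ whenever $A_n\to\infty$. So $u_n\|U^n\|$ is of order one.

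Conversely, let $u_n\|U^n\|$ be of order one. Theorem \ref{thm:order} provides $\mu,\ep>0$ with $\Lambda(u_n)\ge\mu n$ and $\Lambda(\ep u_n)\le\mu n/4$ for large $n$. If $\mu n\le\Lambda(u)<\mu(n+1)$, then $u<u_{n+1}$, and hence $\Lambda(\ep u)\le\mu(n+1)/4\le\Lambda(u)/2$.
\end{proof}

We now describe the limits. Let $m_n\to m\in\{2,\dots,\infty\}$ and $\vartheta=1-1/m$. Suppose that
\begin{equation}\label{C}
u_nY_{1/n}\Rightarrow L_1\qquad\text{and}\qquad u_nS_{1/n}\Rightarrow\Sigma_1,
\end{equation}
where $L$ and $\Sigma$ are L\'evy processes with exponents $\psi_L$ and $\psi_\Sigma$. Let $\Upsilon$ be uniform on $[0,1]$ and independent of $L$. Put $\kappa=\lfloor m\Upsilon\rfloor/m$, or $\kappa=\Upsilon$ if $m=\infty$, and
\[
w=(w^-,w^+)=(L_\kappa,\ L_\vartheta-L_\kappa),\qquad \ell(x,w)=w^-\otimes x+x\otimes w^+.
\]
Let $(T_j,x_j)$ enumerate the jump times and jump sizes of $Y$. Let the marks $w_j$ be independent copies of $w$, independent of $Y$. With $e_\delta=\int_{\delta<|x|\le1}\E[\ell(x,w);|\ell(x,w)|\le1]F(dx)$, define
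\begin{align}
J_t&=\lim_{\delta\to0}\Big(\sum_{T_j\le t,\ |x_j|>\delta}\ell(x_j,w_j)-te_\delta\Big),\label{J}\\
\psi_V(v)&=\lim_{\delta\to0}\Big\{\frac\vartheta2\Big(\psi_\Sigma(v)-\int_{\delta<|x|\le1}\big(\psi_L(vx)+\psi_L(v^\top x)\big)F(dx)\Big)+\ii\la v,e_\delta\ra\Big\}.\label{V}
\end{align}
Let $V$ be a L\'evy process with exponent $\psi_V$, independent of $Y$ and of the marks, and set
\begin{equation}\label{Z}
Z_t=\int_0^tg(X_{s-})\,d(V+J)_s+\sum_{T_j\le t}R(X_{T_j-},x_j)\,w_j^+.
\end{equation}

\begin{theorem}\label{thm:limit}
Let $Y$ be any L\'evy process, and let $m_n\to m$.
\begin{enumerate}[(a)]
\item Under \eqref{C}, the limits \eqref{J} and \eqref{V} exist, $\psi_V$ is a L\'evy exponent, and the series in \eqref{Z} converges absolutely. Moreover $(\ol Y^n,u_nU^n)\Rightarrow(Y,U)$, where
\[
U_t=\int_0^tf'(X_{s-})[U_{s-}]\,dY_s-Z_t.
\]
\item If $\P(\Omega_0)>0$ and $(\ol Y^n,u_nU^n)$ converges in law, then \eqref{C} holds for some $L$ and $\Sigma$.
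\end{enumerate}
\end{theorem}

Part (a) is proved in Subsection \ref{ss:limit} and part (b) in Subsection \ref{ss:ident}.

\begin{remark}\label{rem:simple}
By \eqref{split}, the term multiplying $\vartheta/2$ in \eqref{V} equals $\lim_n\Phi^\delta(u_nv)/n$. Suppose that it has a limit $\Phi_0(v)$ as $\delta\to0$. Then $e_\delta$ converges, and
\begin{equation}\label{Z0}
Z_t=\int_0^tg(X_{s-})\,dV^0_s+\lim_{\delta\to0}\sum_{T_j\le t,\ |x_j|>\delta}\Big(g(X_{T_j-})(w_j^-\otimes x_j)+\big(f(X_{T_j})-f(X_{T_j-})\big)w_j^+\Big),
\end{equation}
where $V^0$ has exponent $\vartheta\Phi_0/2$. By \eqref{Phi}, this applies in the following situations.
\begin{enumerate}[(i)]
\item If $L=0$, then $\Phi_0=\psi_\Sigma$ and the sum vanishes.
\item If $c\ne0$, then $\Lambda(u)\asymp u^2$. For $u_n=\sqrt n$, the process $L$ is a Brownian motion with covariance $c$, and $\Phi_0(v)=-\frac12\tr(v^\top cvc)$. For $m=\infty$ this is the limit in \cite{JP}.
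\item If $Y$ has finite variation and $\gamma\ne0$, then $\Lambda(u)\asymp u$. For $u_n=n$ we get $L_t=\gamma t$ and $\Phi_0(v)=\ii\gamma^\top v\gamma$. This contains case (C1) of \cite{BKN}.
\end{enumerate}
If $F$ is finite and $Y$ is not compound Poisson, we are in (ii) or (iii). The continuous part of $Z$ is then $\int g(X_-)dV^0$, so $\|U\|>0$ a.s.\ on $\Omega_0$.
\end{remark}

The next corollary shows a change of regime. Let $d=q=1$, and put $\theta_+(\beta)=F(x>\beta)$ and $\theta_-(\beta)=F(x<-\beta)$. Let $\mathrm{St}(a_+,a_-)$ denote the strictly $\alpha$-stable process, symmetric if $\alpha=1$, whose L\'evy measure has the tails $a_\pm y^{-\alpha}$. The Beta function is written $\mathrm B$.

\begin{corollary}\label{cor:log}
Let $m_n\to m$, $c=0$, $\alpha\in(0,2)$ and $\nu\in\R$. Suppose that, as $\beta\to0$,
\[
\beta^\alpha(\log1/\beta)^{-\nu}\theta_\pm(\beta)\to\theta_\pm,\qquad \theta_++\theta_->0.
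\]
If $\alpha<1$, assume that $\gamma=0$. If $\alpha=1$, assume that $F$ is symmetric, and that $b=0$ or $\nu>-1/2$. Then Theorem \ref{thm:limit}(a) applies as follows.
\begin{enumerate}[(a)]
\item If $\nu>-1$, take $u_n^\alpha=n/(\log n)^{2\nu+1}$ and $C_\nu=\alpha^{-2\nu}\mathrm B(\nu+1,\nu+1)$. If $\nu=-1$, take $u_n^\alpha=n\log n/\log\log n$ and $C_\nu=2\alpha^2$. In both cases $Z=\int ff'(X_-)\,dV$, with
\[
V=\mathrm{St}\big(\tfrac12\vartheta C_\nu(\theta_+^2+\theta_-^2),\ \vartheta C_\nu\theta_+\theta_-\big).
\]
\item If $\nu<-1$, take $u_n^\alpha=n/(\log n)^\nu$. Then $Z$ is given by \eqref{Z0}, with $V^0=0$ and $L=\mathrm{St}(\alpha^{-\nu}\theta_+,\alpha^{-\nu}\theta_-)$.
\end{enumerate}
\end{corollary}

The proof is in Appendix \ref{app:B}. For $\nu=0$, part (a) contains cases (C2), (C4) and (C5) of \cite{BKN}, and it removes the symmetry assumption from (C2). Case (C3) is recovered at the end of that appendix. In part (b), the limit is carried entirely by the jumps of $Y$.

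When \eqref{PI} fails, a nonlinear normalization can still produce a limit. Put
\[
\Theta(\beta)=(F\otimes F)\big(|x|\le1,\ |y|\le1,\ |x||y|>\beta\big).
\]

\begin{theorem}\label{thm:slow}
Suppose that $Y$ has finite variation, that $\gamma=0$, and that $\Theta$ is unbounded and slowly varying at $0$. Suppose also that $\P(X_t\in\cO)=1$ for almost every $t$. Then $\frac{\vartheta_n}{2n}\Theta(\|U^n\|)$ converges in law to a standard exponential variable.
\end{theorem}

The proof is in Subsection \ref{ss:slow}.

\begin{example}
For the gamma process with $F(dx)=ax^{-1}e^{-x}\1_{\{x>0\}}dx$, we have $\Theta(\beta)\sim\frac12a^2(\log\beta)^2$. Take, for instance, $f(x)=x$ and $x_0=1$. Then for $t>0$,
\[
\P\big(\|U^{n,m}\|\le e^{-t\sqrt n}\big)\longrightarrow e^{-(1-1/m)a^2t^2/4}.
\]
\end{example}

\section{Error analysis}\label{sec:4}

We work under \eqref{A} and \eqref{B}. Let $\hat s=(\lceil nm_ns\rceil-1)/(nm_n)$ be the fine grid point preceding $s$. If $m_n=\infty$, then $H_{\hat s}$ means $H_{s-}$. Put $D_s=Y_{\hat s}-Y_{\us}$ and $\hat U^n=u_n(X^n-X^{nm})$. Since $X^n_{\hat s}=X^n_{\us}+f(X^n_{\us})D_s$, we have
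\begin{equation}\label{erreq}
\hat U^n_t=\int_0^t\tilde f^n_s[\hat U^n_{\hat s}]\,dY_s-Z^n_t,\qquad Z^n_t=u_n\int_0^tG(X^n_{\us},D_s)\,dY_s,
\end{equation}
where $\tilde f^n_s$ is the average of $f'$ over the segment from $X^{nm}_{\hat s}$ to $X^n_{\hat s}$.

\begin{proposition}\label{prop:transfer}
Let $E_n$ be any events.
\begin{enumerate}[(a)]
\item If $\|\ol Z^n\|$ or $u_n\|U^n\|$ is tight on $E_n$, then so are $\|Z^n\|$ and $\|\hat U^n\|$, and
\[
\Big\|u_nU^n-\int_0^\cdot f'(\ol X^n_{s-})[u_nU^n_{s-}]\,d\ol Y^n_s+\ol Z^n\Big\|\to0\quad\text{on }E_n.
\]
\item On $E_n$, $u_n\|U^n\|\to0$ implies $\|\ol Z^n\|\to0$, and $\|Z^n\|\to0$ implies $\|\hat U^n\|\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both $Z^n$ and $\hat U^n$ have the form $\xi^n=u_n\int H^ndY$ with $|H^n|\le C$. Lemma \ref{lem:step}, applied at the first time $|\xi^n|$ exceeds $2a$, gives
\[
\lim_{a\to\infty}\limsup_n\P\big(\|\xi^n\|>2a,\ \|\ol\xi^n\|<a\big)=0.
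\]
So tightness on $E_n$ passes from the grid to all times. By \eqref{A}, stopping and Doob's inequality, every predictable $H$ satisfies
\begin{equation}\label{doob}
\P\Big(\Big\|\int_0^\cdot H\,dY\Big\|>a,\ \int_0^1|H_s|^2ds\le h\Big)\le Ch/a^2.
\end{equation}
Hence, by \eqref{erreq}, if $\|\hat U^n\|$ is tight on $E_n$, so is $\|Z^n\|$.

Conversely, let $T=\inf\{t:|Z^n_t|>a\}$ and $\chi(t)=\E\sup_{s\le t,\,s<T}|\hat U^n_s|^2<\infty$. Then \eqref{erreq} gives $\chi(t)\le2a^2+C\int_0^t\chi(s)ds$. By Gronwall's lemma,
\[
\P(\|\hat U^n\|>a',\ \|Z^n\|\le a)\le C(a/a')^2.
\]
This proves the tightness claims and the second part of (b).

At grid times, the remainder in (a) is the integral against $Y$ of
\[
H^n_s=\tilde f^n_s[\hat U^n_{\hat s}]-f'(X^n_{\us})[\hat U^n_{\us}].
\]
Fix $s$. Almost surely $X$ is continuous at $s$. So $\tilde f^n_s-f'(X^n_{\us})\to0$, and $f(X^n_{\us})-f(X^{nm}_{\hat r})\to0$ uniformly in $r\in(\us,s]$. Lemma \ref{lem:step} then gives $\hat U^n_{\hat s}-\hat U^n_{\us}\to0$. Thus $H^n_s\to0$ on $E_n$. As $|H^n|\le C\|\hat U^n\|$, it follows that $\int_0^1|H^n_s|^2ds\to0$ on $E_n$, and \eqref{doob} proves (a). The first part of (b) follows from (a) and \eqref{doob}.
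\end{proof}

We split $\ol Z^n$ into a main term and a rest term:
\begin{equation}\label{MR}
\ol Z^n=\int_0^\cdot g(\ol X^n_{s-})\,d\Gamma^n_s+\ol Q^n,\qquad Q^n_t=u_n\int_0^tR(X^n_{\us},D_s)\,dY_s,
\end{equation}
where $\Gamma^n_t=\sum_{i\le nt}\zeta_i$ and $\zeta_i=u_n\int_{(i-1)/n}^{i/n}D_s\otimes dY_s$.

Define $D^\delta$ and $Q^{n,\delta}$ by replacing $Y$ with $Y^\delta$, while keeping $X^n$. With $N$ as in \eqref{dec}, call a time $s$ \emph{$A$-exceptional} if $|D^\delta_s||\Delta N_s|>A$. Consider a jump of $Y$ larger than $\delta$ at a time $T$. Let $I=(t_-,t_+]$ be the coarse interval and $(s_-,s_+]$ the fine interval containing $T$, with $s_\pm=T$ if $m_n=\infty$. We attach to this jump the mark
\[
w^n=(w^{n,-},w^{n,+})=u_n\big(Y^\delta_{s_-}-Y^\delta_{t_-},\ Y^\delta_{t_+}-Y^\delta_{s_+}\big).
\]
The increment of a process $H$ over $I$ is written $H(I)$. The next lemma is proved in Appendix \ref{app:A}.

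\begin{lemma}\label{lem:rest}
\begin{enumerate}[(a)]
\item Let $A\ge1$. The expected number of $A$-exceptional times is at most $C\Lambda(u_n/A)/n+\oo$. After its jumps at these times are removed, $Q^{n,\delta}$ is $\oo_\P$ in the uniform norm.
\item Fix $\delta$, and consider any one of the jumps $x=\Delta Y_T$ larger than $\delta$. Then
\[
\Gamma^n(I)-\ell(x,w^n)\to0,\qquad Q^n(I)-R(X^n_{t_-},x)w^{n,+}\to0,\qquad Q^{n,\delta}(I)\to0.
\]
With probability tending to $1$, the interval $I$ contains no $1$-exceptional time.
\end{enumerate}
\end{lemma}

\subsection{Asymptotic behavior of the couple $(\ol Y^n,\ol Z^n)$}\label{ss:limit}

Fix $\delta_0\in(0,1]$. If the $i$-th coarse interval contains exactly one jump larger than $\delta_0$, let $\pi_i$ be its mark $w^{n,+}$, formed with $Y^{\delta_0}$. Otherwise let $\pi_i=0$. Let $\phi_n(z,v,z')$ be the characteristic function of $(Y_{1/n},\zeta_1,\pi_1)$. The following expansion is the key step. It does not require $u_nS_{1/n}$ to be tight.

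\begin{proposition}\label{prop:key}
Suppose that $m_n\to m$ and $u_nY_{1/n}\Rightarrow L_1$. Then, uniformly on bounded sets,
\begin{multline*}
n(\phi_n(z,v,z')-1)=\psi^\delta(z)+\frac\vartheta2\Big(\frac{\Phi(u_nv)}n-\int_{\delta<|x|\le1}\big(\psi_L(vx)+\psi_L(v^\top x)\big)F(dx)\Big)\\
+\int_{|x|>\delta}\E\Big(e^{\ii\la z,x\ra+\ii\la v,\ell(x,w)\ra+\ii\la z',w^+\ra\1_{\{|x|>\delta_0\}}}-1\Big)F(dx)+\oo.
\end{multline*}
\end{proposition}
\begin{proof}
We first treat $Y^\delta$, with $\delta<\delta_0$. For $t\le1/n$ put
\[
H_s=z+u_nv^\top Y^\delta_{\hat s},\qquad \Xi_t=\int_0^t\la H_s,dY^\delta_s\ra.
\]
By It\^o's formula, $\E e^{\ii\Xi_t}-1=\int_0^t\E[e^{\ii\Xi_s}\psi^\delta(H_s)]ds$. Let
\[
a_n=n\sup_{t\le1/n}\E|e^{\ii\Xi_t}-1|^2,\qquad q_n=n^{-1}\sup_{s\le1/n}\E|\psi^\delta(H_s)|^2.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|n(\E e^{\ii\Xi_t}-1)-n\int_0^t\E\psi^\delta(H_s)\,ds\Big|\le\sqrt{a_nq_n}.
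\end{equation}
By Lemma \ref{lem:fourier}(a) and $|\re\Phi^\delta|\le|\re\Phi|$, we have $|\re\E\psi^\delta(H_s)|\le C+\oo$. Since $|e^{\ii y}-1|^2=2(1-\cos y)$, taking real parts in \eqref{CS} yields $a_n\le C+\oo+2\sqrt{a_nq_n}$. By Lemma \ref{lem:fourier}(b), $q_n=\oo$. Therefore $a_n\le C+\oo$, and the right side of \eqref{CS} is $\oo$. Finally $n\int_0^{1/n}\hat s\,ds=\vartheta_n/(2n)$, so Lemma \ref{lem:fourier}(a) gives
\begin{equation}\label{small}
n(\E e^{\ii\Xi_{1/n}}-1)=\psi^\delta(z)+\frac{\vartheta_n}{2n}\Phi^\delta(u_nv)+\oo.
\end{equation}

Now condition on the number of jumps larger than $\delta$ in $(0,1/n]$. If there is none, the phase in $\phi_n$ is $\Xi_{1/n}$. Two or more occur with probability $O(n^{-2})$. Exactly one, of size $x$, occurs with probability $(1+o(1))F(dx)/n$, at a uniform time independent of $Y^\delta$. In that case $Y_{1/n}\to x$ and $w^n\Rightarrow w$. Also $\pi_1=w^{n,+}\1_{\{|x|>\delta_0\}}$, and $\zeta_1-\ell(x,w^n)\to0$ as in Lemma \ref{lem:rest}(b). Adding these contributions and using \eqref{small} and \eqref{split}, we obtain the result.
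\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(a)]
Condition \eqref{C} means that $\psi(u_n\cdot)/n\to\psi_L$ and $\Phi(u_n\cdot)/n\to\psi_\Sigma$ locally uniformly. So \eqref{B} and \eqref{T} hold.

Each of $w^\pm$ is a mixture of the laws of $L_t$, $t\le1$. Hence
\[
\E(1-\cos\la w^\pm,vx\ra)\le|\re\psi_L(vx)|+|\psi_L(vx)|^2.
\]
Averaging over $|v|\le1$ and using \eqref{avg} and Lemma \ref{lem:fourier}(d), we get
\[
\int_{|x|\le1}\E\big(|x|^2|w|^2\wedge1\big)F(dx)<\infty.
\]
So the compensated Poisson sums $J^\delta$ in \eqref{J} converge, and $\sum_{T_j\le1}|x_j|^2|w_j|^2<\infty$ a.s. By the Cauchy--Schwarz inequality $\sum_{T_j\le1}|x_j|^2|w_j^+|<\infty$, so the series in \eqref{Z} converges absolutely.

Let $P_t=\sum_{T_j\le t}w_j^+\1_{\{|x_j|>\delta_0\}}$. The exponent $\Psi^\delta$ of $(Y,J^\delta,P)$ converges locally uniformly to the exponent $\Psi$ of $(Y,J,P)$. Let $\psi^\delta_V$ be the expression in braces in \eqref{V}. It is a L\'evy exponent by \eqref{split}. Proposition \ref{prop:key} reads
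\[
n(\phi_n-1)=\Psi^\delta+\psi_V^\delta+\oo.
\]
The left side does not depend on $\delta$. Hence $\psi^\delta_V$ is locally uniformly Cauchy as $\delta\to0$, its limit $\psi_V$ is a L\'evy exponent, and $n(\phi_n-1)\to\Psi+\psi_V$.

Put $P^n_t=\sum_{i\le nt}\pi_i$. By Lemma \ref{lem:tools}(a),
\[
(\ol Y^n,\Gamma^n,P^n)\Rightarrow(Y,V+J,P),
\]
and this sequence has the property (UT). Since $\ol X^n=x_0+\int f(\ol X^n_-)d\ol Y^n$, Lemma \ref{lem:tools}(b) extends the joint convergence to $\ol X^n$, $\int f'(\ol X^n_-)d\ol Y^n$ and $\int g(\ol X^n_-)d\Gamma^n$.

Choose $\delta_0$ with $F(|x|=\delta_0)=0$. By Lemma \ref{lem:rest}(b), the process $\ol Q^n-\ol Q^{n,\delta_0}$ is uniformly close in probability to
\[
\sum_{s\le\cdot}R(\ol X^n_{s-},\Delta\ol Y^n_s)\,\Delta P^n_s\,\1_{\{|\Delta\ol Y^n_s|>\delta_0\}}.
\]
This finite sum is an a.s.\ continuous functional of $(\ol X^n,\ol Y^n,P^n)$. So it converges, jointly with the other processes, to the part of the series in \eqref{Z} with $|x_j|>\delta_0$. Moreover $\|Q^{n,\delta}\|=\oo_\P$, by Lemma \ref{lem:rest}(a) and \eqref{T}. Letting $\delta_0\to0$ in \eqref{MR}, we obtain
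\[
\Big(\ol Y^n,\ol X^n,\int f'(\ol X^n_-)d\ol Y^n,\ol Z^n\Big)\Rightarrow\Big(Y,X,\int f'(X_-)dY,Z\Big).
\]
Proposition \ref{prop:transfer}(a) and Lemma \ref{lem:tools}(b) now give $(\ol Y^n,\ol X^n,u_nU^n)\Rightarrow(Y,X,U)$. On $\Omega_p$ the limit is not affected by the localization, so \eqref{A} can be removed.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Do not assume \eqref{A}. Suppose that $\Lambda(u_n)/n\to\mu\in(0,\infty)$ and that $u_n\|U^n\|\to0$ on events $E_n$. Let $s\in[0,1)$, let $\cB$ be an open ball with closure in $\cO$, and let $\tau=\inf\{t\ge s:X_t\notin\cB\}\wedge1$. Then
\[
\limsup_n\Big(\mu\,\E[(\tau-s)\1_{E_n}]-16\,\P(E_n^c)\Big)\le0.
\]
\end{proposition}
\begin{proof}
Replacing $E_n$ by $E_n\cap\Omega_p$ changes the left side by at most $(\mu+16)\P(\Omega_p^c)$. So we may assume \eqref{A}. By Lemma \ref{lem:basic} and passage to a subsequence, we may assume that $m_n\to m$ and $u_nY_{1/n}\Rightarrow L_1$. Let $K\subset\cO$ be a compact neighborhood of the closure of $\cB$. By Proposition \ref{prop:transfer}, on $E_n$ we have $\|\ol Z^n\|\to0$, and $\|Z^n\|$ is tight. There are three cases.

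\smallskip
\noindent$\bullet$ \emph{$F$ is finite.} By Remark \ref{rem:simple}, $u_n\asymp\sqrt n$ or $u_n\asymp n$. Along a further subsequence, $(\ol X^n,u_nU^n)\Rightarrow(X,U)$ with $\|U\|>0$ a.s.\ on $\{X_s\in K\}$. Hence $\P(E_n,\tau>s)\to0$.

\smallskip
\noindent$\bullet$ \emph{$F$ is infinite and $L\ne0$.} With $W=w^-+w^+$ we have
\begin{equation}\label{sym}
\ell(x,w)+\ell(x,w)^\top=W\otimes x+x\otimes W,
\end{equation}
whose norm is at least $\sqrt2|W||x|$. Let $0<\delta<\delta_1$. Consider a jump $x$ with $\delta<|x|\le\delta_1$, in a coarse interval $I$ such that $X^n_{t_-}\in K$. By \eqref{cK}, \eqref{MR} and Lemma \ref{lem:rest}(b),
\[
|Z^n(I)|\ge|x|\,k(w^n)-o_\P(1),\qquad k(w)=c_K|w^-+w^+|-C\delta_1|w^+|.
\]
Since $W=L_\vartheta$ is not a.s.\ zero, we can fix $\delta_1,\rho>0$ with $\P(k(w)>\rho)\ge\rho$.

Call a coarse interval \emph{bad} if it contains exactly one jump larger than $\delta$, this jump has size at most $\delta_1$, and $k(w^n)>\rho$. Intervals are bad independently of each other, and $\liminf_nn\P(\text{bad})\ge\rho F(\delta<|x|\le\delta_1)$. On $E_n\cap\{\tau>s+\ep\}$, up to an event of vanishing probability, no interval contained in $[s,s+\ep]$ is bad. Therefore
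\[
\limsup_n\P(E_n,\tau>s+\ep)\le\exp\big(-\ep\rho F(\delta<|x|\le\delta_1)\big).
\]
Letting $\delta\to0$ and then $\ep\to0$, we get $\P(E_n,\tau>s)\to0$.

\smallskip
\noindent$\bullet$ \emph{$L=0$.} Now $\sup_{|v|\le1}|\Phi(u_nv)|/n\to\mu$. By Proposition \ref{prop:key}, the characteristic function $\phi_n(v)$ of $\zeta_1$ satisfies
\begin{equation}\label{phin}
\sup_{|v|\le1}n|\phi_n(v)-1|\to\vartheta\mu/2\ge\mu/4.
\end{equation}
Let $i_0=\lceil ns\rceil$, and let $i_1$ be the first $i\ge i_0$ such that $X^n_{i/n}\notin K$ or $i=n$. Put $\Gamma'_i=\sum_{i_0<k\le i}\zeta_k$. We claim that
\begin{equation}\label{claim}
\max_{i_0\le i\le i_1}|\Gamma_i'|\to0\quad\text{on }E_n.
\end{equation}

Let $\delta\le c_K/2$. Almost surely $\|D^\delta\|\le2\delta$ for large $n$. Suppose that an $A$-exceptional time lies in $(i_0/n,i_1/n]$, in a coarse interval with no jump larger than $\delta$. By \eqref{cK}, $Z^n$ then has a jump larger than $c_KA$. On $E_n$ this has small probability when $A$ is large, uniformly in $\delta$. The other coarse intervals are covered by Lemma \ref{lem:rest}(b), where now $w^n\to0$. Apply Lemma \ref{lem:rest}(a), and let $n\to\infty$, $\delta\to0$ and $A\to\infty$ in this order. We find that the increments of $\ol Q^n$ within $[i_0/n,i_1/n]$ tend uniformly to $0$ on $E_n$. With $g_k=g(X^n_{(k-1)/n})$, formula \eqref{MR} gives
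\begin{equation}\label{gsum}
\max_{i_0\le i\le i_1}\Big|\sum_{i_0<k\le i}g_k\zeta_k\Big|\to0\quad\text{on }E_n.
\end{equation}
By \eqref{cK}, $\max_{i_0<k\le i_1}|\zeta_k|\to0$ on $E_n$. So we may replace $\zeta_k$ by $\tilde\zeta_k=\zeta_k\1_{\{|\zeta_k|\le1\}}$ in \eqref{claim} and \eqref{gsum}. Applying \eqref{pruitt} to the exponent $n(\phi_n-1)$, we get $n|\E\tilde\zeta_1|+n\E|\tilde\zeta_1|^2\le C$.

For $i_0<k\le i_1$ let $H_k=(g_k^*g_k)^{-1}g_k^*$. Let $H_k^\ep$ stay constant in $k$, except that it is reset to $H_k$ whenever the two differ by more than $\ep$. The number of resets is tight, because $\|X^n-X\|\to0$ and $X$ is c\`adl\`ag. Write
\[
\sum\tilde\zeta_k=\sum H_k^\ep g_k\tilde\zeta_k+\sum(H_k-H_k^\ep)g_k\tilde\zeta_k.
\]
The first sum on the right tends uniformly to $0$ on $E_n$, by \eqref{gsum}. The maximum of the second has $L^2$ norm at most $C\ep$, by Doob's inequality. This proves \eqref{claim}.

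Finally, let $i_2$ be the minimum of $i_1$ and of the first $i$ with $|\Gamma'_i|>1$. By optional stopping,
\[
\E e^{\ii\la v,\Gamma'_{i_2}\ra}-1=(\phi_n(v)-1)\,\E\sum_{i_0\le i<i_2}e^{\ii\la v,\Gamma'_i\ra}.
\]
For $|v|\le1$, each term of the sum has real part at least $\cos1>1/2$. Using \eqref{claim}, we get
\[
|\phi_n(v)-1|\,\E(i_2-i_0)\le2\,\E(|\Gamma'_{i_2}|\wedge2)\le4\,\P(E_n^c)+o(1).
\]
On $E_n$ we have $i_2=i_1$, up to an event of vanishing probability. Also $(i_1-i_0)/n\ge\tau-s-o_\P(1)$. Together with \eqref{phin}, this completes the proof.
\end{proof}

\subsection{Necessity of condition \eqref{C}}\label{ss:ident}

\begin{proof}[Proof of Theorem \ref{thm:limit}(b)]
We do not use \eqref{A} here. By Theorem \ref{thm:order}(b), the sequences $u_nY_{1/n}$ and $u_nS_{1/n}$ are tight. By part (a), all their joint limit points $(L,\Sigma)$ lead to the same law of $(Y,U)$. Since $Z=\int f'(X_-)[U_-]dY-U$, they lead to the same conditional law of $Z$ given $Y$. It suffices to show that this determines the laws of $L$ and $\Sigma$.

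Let $F$ be finite. If $Y$ is compound Poisson, then $L=\Sigma=0$. Otherwise, by Remark \ref{rem:simple}, $(L,\Sigma)$ is determined by the subsequential limit $a$ of $u_n/\sqrt n$ or of $u_n/n$. The process $U$ is $a$ times a fixed nonzero process, so its law determines $a$.

Let $F$ be infinite. Fix $s<1$ with $\P(X_s\in\cO)>0$, and condition on a typical path of $Y$ with $X_s\in\cO$. There are jump times $T_j\downarrow s$ along which $x_j\to0$ and $x_j/|x_j|\to e$, for some unit vector $e$. Along them, the conditional law of $\Delta Z_{T_j}/|x_j|$ tends to that of $g(X_s)\ell(e,w)$. By injectivity and \eqref{sym}, this determines the law of $W=L_\vartheta$, and hence that of $L$.

Given $Y$, the characteristic function of $Z_t-Z_s$ at $\xi\in\R^q$ is
\[
\varphi_t(\xi)\exp\Big(\int_s^t\psi_V\big(g(X_r)^*\xi\big)dr\Big).
\]
The factor $\varphi_t(\xi)$ comes from the marks. It depends only on the path of $Y$ and the law of $L$, and it tends to $1$ as $t\downarrow s$. So the integral is determined for $t$ close to $s$. Dividing it by $t-s$, we recover $\psi_V(g(X_s)^*\xi)$. As $g(X_s)^*$ is onto, $\psi_V$ is determined. Then \eqref{V} determines $\psi_\Sigma$.
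\end{proof}

\subsection{The slowly varying case}\label{ss:slow}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Fix $y>0$. By slow variation, we can choose $u_n$ with $\frac{\vartheta_n}{2n}\Theta(1/u_n)\to y$. Since $\Theta$ is monotone, it suffices to prove that $\P(u_n\|U^n\|\le1)\to e^{-y}$. We first assume \eqref{A}.

We have $\Theta(\ep\beta)\ge F(\ep<|x|\le1)F(\beta<|x|\le1)$, and $F$ is infinite. Hence $F(|x|>\beta)=o(\Theta(\beta))$. In particular, dropping the constraint $|x|,|y|\le1$ does not change the asymptotics of $\Theta$. By Karamata's theorem,
\begin{equation}\label{kar}
\int(u_n|x|\wedge1)F(dx)=o(n),\qquad\iint_{u_n|x||x'|\le1}u_n|x||x'|\,F(dx)F(dx')=o(n).
\end{equation}
Both $Y$ and $S$ are the sums of their jumps, so \eqref{B} holds. Also, the total variation of $u_nY$ over one coarse interval tends to $0$.

A \emph{pair} consists of two jumps $x,x'$ that occur in this order in the same coarse interval, but in different fine intervals. It is \emph{large} if $u_n|x||x'|>1$. By the Mecke formula \cite[Theorem 4.4]{LP}, the pairs in one coarse interval have intensity $\frac{\vartheta_n}{2n^2}F(dx)F(dx')$, and given a pair the other jumps keep their original law. With probability tending to $1$, these other jumps have total size less than $1/(pu_n)$, and then they belong to no large pair. So a coarse interval contains a large pair with probability $(y+o(1))/n$. The event $E_n$ that there is no large pair therefore has probability tending to $e^{-y}$.

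Since $|G(\cdot,D_s)|\le C|D_s|$, we have $\|Z^n\|\le C\sum_{\text{pairs}}u_n|x||x'|$. By \eqref{kar} this tends to $0$ on $E_n$. By Proposition \ref{prop:transfer}(b), $u_n\|U^n\|\to0$ on $E_n$.

Let $E_n'=E_n^c\cap\{u_n\|U^n\|\le1\}$. By Proposition \ref{prop:transfer}(a), $\|\ol Z^n\|$ is tight on $E_n'$. Fix $A\ge1$ and a compact $K\subset\cO$. The expected number of large pairs that violate one of the conditions
\[
u_n|x||x'|>A,\qquad|x|\le c_K,\qquad\text{the other jumps in $I$ have total size at most }1/u_n
\]
tends to $0$. Here $I$ is the coarse interval of the pair. If a pair satisfies them and $X^n_{t_-}\in K$, then by \eqref{cK}
\[
|Z^n(I)|\ge u_n|G(X^n_{t_-},x)x'|-C\ge c_KA-C.
\]
The expected number of large pairs with $X^n_{t_-}\notin K$ is $(y+o(1))\int_0^1\P(X^n_{\us}\notin K)ds$. Let $A\to\infty$, and let the interior of $K$ increase to $\cO$. We obtain
\[
\limsup_n\P(E_n')\le y\int_0^1\P(X_s\notin\cO)\,ds.
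\]
For the localized equation, the right side is at most $y\P(\Omega_p^c)$. Letting $p\to\infty$ completes the proof.
\end{proof}

\subsection{Conclusion}
For a non-degenerate coefficient, the order of the error and the existence of its limit law are now reduced, for every L\'evy process, to the small time behavior of $Y$ and $S$. Two points remain outside this paper. First, the converse statements use the injectivity of $g$. This is a mild condition when $d=1$, but in general it requires $q\ge d^2$. Without it, Theorems \ref{thm:order}(a) and \ref{thm:limit}(a) still hold, but the limit may vanish. Second, we do not prove convergence of moments, which a central limit theorem for the multilevel estimator would require.

\appendix
\section{Proof of Lemma \ref{lem:rest} concerning the rest terms}\label{app:A}

(a) For each $s$, the variable $D^\delta_s$ has the law of $Y^\delta_r$ for some $r\le1/n$. The L\'evy measure of $N$ is the restriction of $nF_n$ to $\{1<|y|\le\delta u_n\}$. So the bound on the number of exceptional times follows from the compensation formula and Lemma \ref{lem:fourier}(c).

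Insert \eqref{dec} into $Q^{n,\delta}$, and use $|R(\cdot,D^\delta_s)|\le C|D^\delta_s|^2$. The drift part has expected variation at most $C\beta_n\sup_rn\E|Y^\delta_r|^2$. The maximum of the martingale part has second moment at most $C\sup_rn\E|Y_r^\delta|^4$. Both are $\oo$ by \eqref{mom}.

For the part driven by $N$, use $|D|^2|y|\le\ep^{-1}|D|^2+\ep|D|^2|y|^2$. The expectation of $\sum|D_s^\delta|^2|\Delta N_s|$ over the non-exceptional times is then at most
\[
\ep^{-1}\beta_n\sup_rn\E|Y^\delta_r|^2+\ep A^2\sup_rn\int_{|y|\le\delta u_n}\E\big(A^{-2}|Y^\delta_r|^2|y|^2\wedge1\big)F_n(dy)\le\oo+C\ep A^2.
\]
Since $\ep$ is arbitrary, this part is $\oo$ as well.

(b) Enlarge the filtration by the whole path of $Y-Y^\delta$. Then $Y^\delta$ is still a L\'evy process, and $T$, $t_\pm$, $s_\pm$ are known at time $0$. With probability tending to $1$, the interval $I$ contains no other jump larger than $\delta$. In that case $D_s=D^\delta_s+x\1_{\{s>s_+\}}$ on $I$. Writing $R(\cdot)$ for $R(X^n_{t_-},\cdot)$, we get
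\begin{align*}
\Gamma^n(I)&=\ell(x,w^n)+u_n\int_ID^\delta_s\otimes dY^\delta_s,\\
Q^n(I)&=R(x)w^{n,+}+u_nR(w^{n,-}/u_n)x+Q^{n,\delta}(I)\\
&\qquad+u_n\int_{s_+}^{t_+}\big(R(D^\delta_s+x)-R(x)-R(D^\delta_s)\big)dY^\delta_s.
\end{align*}
All the integrands, including that of $Q^{n,\delta}(I)$, are bounded by $C\sup_I|D^\delta|$, which tends to $0$. By Lemma \ref{lem:step}, the integrals tend to $0$. By the same lemma, $w^n$ and $\sup_I|\Delta N|$ are tight. Hence $u_nR(w^{n,-}/u_n)\to0$ and $\sup_I|D^\delta||\Delta N|\to0$. \qed

\section{Proof of the estimates on the L\'evy measure}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The first bound is \eqref{pruitt} applied to $\psi(u_n\cdot)/n$. Applied to $\Phi(u_n\cdot)/n$, it gives
\[
F(1/A<|x|\le1)\,F_n(A<|y|\le u_n)\le C.
\]
Also $F_n(|y|>u_n)\to0$. This proves the claim on the tails when $F$ is infinite. When $F$ is finite, $F_n(\R^d)\to0$.

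If $c\ne0$, then $u_n^2\le Cn$. By dominated convergence, $u|b(1/u)|+F(|x|>1/u)=o(u^2)$, so $\beta_n\to0$. Finally, for fixed $\delta$, the cumulant formulas give
\[
n\E|Y^\delta_r|^2\le\tr c+\tr a_\delta+O(1/n),\qquad n\E|Y^\delta_r|^4\le\delta^2\tr a_\delta+O(1/n).
\]
Since $\tr a_\delta\to0$, we obtain \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Put $k_n^\delta=-\re\psi^\delta_n\ge0$. Split the integral in the L\'evy--Khintchine formula for $\psi_n^\delta$ at $|y|=1$ and $|y|=A$. On $\{|y|>A\}$, use the Cauchy--Schwarz inequality and $|e^{\ii t}-1|^2=2(1-\cos t)$. This gives
\[
|\psi^\delta_n(z)|\le A\beta_n|z|+C|z|^2+\big(2F_n(|y|>A)\,k^\delta_n(z)\big)^{1/2},
\]
and hence
\begin{equation}\label{point}
|\psi^\delta_n(z)|^2\le3A^2\beta_n^2|z|^2+C|z|^4+6F_n(|y|>A)\,k_n^\delta(z).
\end{equation}
By \eqref{Phi}, $\int_{|y|\le\delta}k_n^\delta(vy)F(dy)\le|\re\Phi(u_nv)|/n\le C$. Therefore
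\[
\mathcal I:=\int_{|y|\le\delta}|\psi_n^\delta(vy)|^2F(dy)\le CA^2\tr a_\delta+CF_n(|y|>A).
\]
Taking $\delta=1$ and using Fatou's lemma, we get (d). Taking $A$ large and then $\delta$ small, we get $\mathcal I=\oo$ by Lemma \ref{lem:basic}.

(a) Let $h(y)=r\psi^\delta(u_nvy)$, so that $\re h\le0$ and $|h(y)|\le|\psi_n^\delta(vy)|$. Since $Y^\delta_r$ has a second moment, expectation commutes with $\cA^\delta$, and
\[
\E\psi^\delta(z+u_nv^\top Y^\delta_r)=\cA^\delta_y\,e^{\ii\la z,y\ra+h(y)}=\psi^\delta(z)+r\Phi^\delta(u_nv)+\cA^\delta\varphi,
\]
where
\[
\varphi(y)=(e^{\ii\la z,y\ra}-1)(e^{h(y)}-1)+\big(e^{h(y)}-1-h(y)\big).
\]
We have $\varphi(0)=0$ and $\nabla\varphi(0)=0$, so the drift does not contribute to $\cA^\delta\varphi$. For fixed $\delta$ we have $\nabla h(0)=O(u_n/n)$. Hence $\tr(c\nabla^2\varphi(0))\to0$ by Lemma \ref{lem:basic}. Finally $|\varphi(y)|\le|z||y||h(y)|+|h(y)|^2$. Thus
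\[
|\cA^\delta\varphi|\le o(1)+|z|(\mathcal I\tr a_\delta)^{1/2}+\mathcal I=\oo.
\]

(b) By (a) with $z=0$,
\begin{equation}\label{Ek}
n\E k_n^\delta(v^\top Y_r^\delta)\le\Lambda(|v|u_n)/n+\oo.
\end{equation}
Combining \eqref{point}, \eqref{mom} and \eqref{Ek}, and letting $A\to\infty$, we get $n\E|\psi_n^\delta(v^\top Y^\delta_r)|^2=\oo$. The claim follows because $\sqrt{|\psi^\delta|}$ is subadditive.

(c) We have $k_n^\delta(v^\top x)\ge\int_{|y|\le\delta u_n}(1-\cos\la v,x\otimes y\ra)F_n(dy)$. Average \eqref{Ek} over $|v|\le1/A$ and use \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
We may restrict $F$ to $[-1,1]$. For signs $\sigma,\sigma'$, let $\Theta_{\sigma\sigma'}(\beta)$ be the $F\otimes F$-measure of the couples $(x,y)$ with these signs and with $|xy|>\beta$. One of the two factors must exceed $\sqrt\beta$, so
\[
\Theta_{\sigma\sigma'}(\beta)=\int_{\sigma x>\sqrt\beta}\theta_{\sigma'}(\beta/|x|)F(dx)+\int_{\sigma'y>\sqrt\beta}\theta_\sigma(\beta/|y|)F(dy)-\theta_\sigma(\sqrt\beta)\theta_{\sigma'}(\sqrt\beta).
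\]
Let $r=\log(1/\beta)$, and let $\rho_\sigma$ be the image of $|x|^\alpha\1_{\{\sigma x>0\}}F(dx)$ under $x\mapsto\log(1/|x|)$. The last term above is $O(\beta^{-\alpha}r^{2\nu})$. The first is
\[
(\theta_{\sigma'}+o(1))\,\beta^{-\alpha}\int_{[0,r/2)}(r-s)^\nu\rho_\sigma(ds).
\]
Integration by parts shows that $s^{-\nu-1}\rho_\sigma[0,s]\to\alpha\theta_\sigma/(\nu+1)$ if $\nu>-1$, and that $\rho_\sigma[0,s]/\log s\to\alpha\theta_\sigma$ if $\nu=-1$. If $\nu<-1$, the total mass $|\rho_\sigma|$ is finite. Substituting $s=rt$, we obtain
\[
\beta^\alpha\Theta_{\sigma\sigma'}(\beta)=\begin{cases}
\big(\alpha\mathrm B(\nu+1,\nu+1)\theta_\sigma\theta_{\sigma'}+o(1)\big)r^{2\nu+1},&\nu>-1,\\
\big(2\alpha\theta_\sigma\theta_{\sigma'}+o(1)\big)r^{-1}\log r,&\nu=-1,\\
\big(\theta_\sigma|\rho_{\sigma'}|+\theta_{\sigma'}|\rho_\sigma|+o(1)\big)r^\nu,&\nu<-1.
\end{cases}
\]
The last line is the behavior familiar from Breiman's lemma \cite{Br}.

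The L\'evy measure of $S$ has the tails $\Theta_{++}+\Theta_{--}$ and $2\Theta_{+-}$. If $\alpha<1$, then $S$ has zero drift. If $\alpha=1$, then $Y_t-bt$ and $S_t-b^2t$ are symmetric, and the linear terms are negligible when $\nu>-1/2$ because $u_n=o(n)$. Apply Lemma \ref{lem:tools}(c) to $Y$ and $S$, noting that $\log u_n\sim\alpha^{-1}\log n$.

For $\nu\ge-1$ we get $L=0$ and $\Sigma=\mathrm{St}(C_\nu(\theta_+^2+\theta_-^2),2C_\nu\theta_+\theta_-)$. For $\nu<-1$ we get the stated $L$, and $\psi_\Sigma(v)=2\int_{|x|\le1}\psi_L(vx)F(dx)$. Indeed, both sides are strictly stable exponents with the same L\'evy measure, and they are symmetric if $\alpha=1$. So $\Phi_0=0$ in this case. Remark \ref{rem:simple} completes the proof.
\end{proof}

For $\alpha=1$ and $\nu=0$, without symmetry, the same tail formula gives
\[
\iint_{|xy|>\beta}xy\,F(dx)F(dy)=\tfrac12(\theta_+-\theta_-)^2r^2+o(r^2).
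\]
With $u_n=n/(\log n)^2$ we find $L=0$ and $V_t=-\vartheta(\theta_+-\theta_-)^2t/4$. This is the limit in case (C3) of \cite{BKN}. It vanishes when $\theta_+=\theta_-$, and the correct order is then given by \eqref{explicit}.

\section{Some general tools}\label{app:C}

For a L\'evy exponent $\Psi$ on $\R^k$, the function $\sqrt{|\Psi|}$ is subadditive. With constants depending only on $k$, we have
\begin{equation}\label{avg}
|x|^2\wedge1\le C\int_{|z|\le1}(1-\cos\la z,x\ra)\,dz.
\end{equation}
If $\Psi$ has characteristics $(b',c',F')$, then (compare \cite{P,Sch})
\begin{equation}\label{pruitt}
\sup_{|z|\le1}|\Psi(z)|\asymp|b'|+|c'|+\int(|x|^2\wedge1)F'(dx).
\end{equation}
The upper bound is Taylor's formula. For the lower bound, average $-\re\Psi$ over the unit ball and use \eqref{avg}, which controls $c'$ and $F'$. The imaginary part of $\Psi$ then controls $b'$.

We refer to \cite[Section VI.6]{JS} for the uniform tightness property (UT).

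\begin{lemma}\label{lem:tools}
\begin{enumerate}[(a)]
\item \textup{(\cite[Lemma 2.1]{J})} Let $W^n_t=\sum_{i\le nt}\xi^n_i$, where for each $n$ the $\xi^n_i$ are i.i.d. If $W_1^n$ converges in law, then $W^n$ converges in law to the corresponding L\'evy process, and $(W^n)$ has (UT).
\item \textup{(\cite[Theorems 2.2 and 5.4]{KP})} Let $(H^n,W^n)$ be adapted c\`adl\`ag processes with $(H^n,W^n)\Rightarrow(H,W)$, and suppose that $(W^n)$ has (UT). Then
\[
\Big(H^n,W^n,\int H^n_-dW^n\Big)\Rightarrow\Big(H,W,\int H_-dW\Big),
\]
and the integrals have (UT). If $a$ is Lipschitz and $\xi^n=H^n+\int a(\xi^n_-)dW^n$, then $(H^n,W^n,\xi^n)\Rightarrow(H,W,\xi)$, where $\xi=H+\int a(\xi_-)dW$.
\item \textup{(\cite[Theorem 2]{I})} Let $W$ be a real L\'evy process without Gaussian part. Suppose that the two tails of its L\'evy measure are $(a_\pm+o(1))h(\beta)$ as $\beta\to0$, where $h$ is regularly varying with index $-\alpha\in(-2,0)$ and $a_++a_->0$. Suppose that $W$ has zero drift if $\alpha<1$, and is symmetric if $\alpha=1$. If $h(1/u_n)\sim n$, then $u_nW_{\cdot/n}\Rightarrow\mathrm{St}(a_+,a_-)$.
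\end{enumerate}
\end{lemma}

\end{document}
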